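# A short proof of the particle approximation of the BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttà, Hauray and Pulvirenti proved that a system of $N$ locally thermalizing particles converges to a regularized BGK equation, with squared Wasserstein error of order $1/N$. We give a short, self-contained proof, with weaker hypotheses and a better constant. It controls the nonlinear hydrodynamic fields by one centred linear statistic. In a separate section, the same idea gives convergence to the unregularized BGK equation whenever the interaction range $\varepsilon$ satisfies $\varepsilon\to0$ and $N\varepsilon^d\to\infty$.

## 1. Setting and results

### The model

Let $\mathbb T^d$ be the unit torus, with distance $|x-y|$, and let $\varphi$ be a probability density on it. Let $\eta$ be a centred Gaussian vector in $\mathbb R^d$ with covariance $d^{-1}\mathrm{Id}$, so that $\mathbb E|\eta|^2=1$. For $u\in\mathbb R^d$ and $s\ge0$, let $M_{u,s}$ be the law of $u+s\eta$. This is the Maxwellian with mean $u$ and temperature $s^2/d$. The *variance* of a random vector $V$ means $\mathbb E|V-\mathbb EV|^2$.

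For a probability measure $\mu$ on $\mathbb T^d\times\mathbb R^d$ with finite energy $\int|v|^2d\mu$, put
$$\varrho_\mu(x)=\int\varphi(x-y)\,\mu(dy,dw).$$
Let $u_\mu(x)$ and $s_\mu(x)^2$ be the mean and variance of $w$ under the probability measure $\varphi(x-y)\mu(dy,dw)/\varrho_\mu(x)$. Write $M_\mu(x)=M_{u_\mu(x),s_\mu(x)}$.

**The particles** $z_i=(x_i,v_i)$, $1\le i\le N$, start independently with density $f_0$ and move freely between jumps. Each has an independent Poisson clock of rate one. When clock $i$ rings, we draw fresh independent variables $\xi\sim\varphi$ and $\eta$, and particle $i$ jumps to
$$\big(x,\ u_{\mu^N}(x)+s_{\mu^N}(x)\,\eta\big),\qquad x=x_i+\xi. \tag{1}$$
Here $\mu^N=\frac1N\sum_k\delta_{z_k}$ is taken just before the jump. Let $f_j^N(t)$ be the law of $(z_1,\dots,z_j)$ at time $t$.

**The regularized BGK equation** is $\partial_tg+v\cdot\nabla_xg=\varrho_gM_g-g$. A solution is a measurable family of probability densities $g_t$, with locally bounded energy, such that
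$$g_t=e^{-t}S_tf_0+\int_0^te^{-(t-r)}S_{t-r}\big(\varrho_{g_r}M_{g_r}\big)\,dr,\qquad S_th(x,v)=h(x-tv,v). \tag{2}$$

### Previous results

Assume $a(v)\le f_0(x,v)\le C_1e^{-\alpha|v|^2}$, where $\alpha>0$ and $a\ge0$ is continuous and not identically zero. Let $\varphi$ be smooth, even and strictly positive. The main theorem of Buttà, Hauray and Pulvirenti [1, Theorem 2.3] is the bound
$$\mathcal W_2\big(f_j^N(t),g_t^{\otimes j}\big)^2\le\frac jN\,L_t\Gamma_\varphi\,e^{L_t\Gamma_\varphi}. \tag{3}$$
Here $\mathcal W_2$ is the 2-Wasserstein distance, $L_t=L_t(f_0)$ is nondecreasing, and
$$\Gamma_\varphi=\big(1+(\min\varphi)^{-8}\big)\big(1+\|\varphi\|_\infty^8\big)\big(1+\|\nabla\varphi\|_\infty^2\big).$$

We know of no other proof of (3). Buttà and Pulvirenti [2] extended the method to compactly supported $\varphi$, with further exceptional sets and with $N^{-1/4}$ in place of $N^{-1}$. Both papers reach the unregularized equation by shrinking the range of $\varphi$ like a small negative power of $\log N$. Mustafa and Wennberg [3] treat a different, spatially homogeneous model.

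### What is new

**Theorem 1.** *Let $f_0$ be a probability density with $\int|v|^8f_0<\infty$. Let $\varphi$ be Lipschitz and strictly positive, and let $g$ solve (2). Put*
$$\kappa=\frac{\max\varphi}{\min\varphi},\qquad \ell=\frac{\operatorname{Lip}\varphi}{\max\varphi},\qquad \Lambda=\kappa^5(1+\ell^2).$$
*There is a constant $L$, depending only on $f_0$ and $d$, such that for all $t\ge0$ and $1\le j\le N$,*
$$\mathcal W_2\big(f_j^N(t),g_t^{\otimes j}\big)^2\le\frac jN\big(e^{L\Lambda t}-1\big).$$

Since $\kappa\ge1$ and $\max\varphi\ge1$, we have $\Lambda\le\Gamma_\varphi$. Also $e^b-1\le be^b$. Thus **Theorem 1 implies (3), with $L_t=Lt$**, and hence the convergence statements of [1, Theorem 2.3].

We keep the classical synchronous coupling [4], as in [1]. The simplification is in the estimate of the coupling error, which is the bulk of the proof there.

| Ingredient in [1] | Replacement here |
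|---|---|
| Weighted $L^\infty$ theory for (2) (Proposition 2.2) | Conservation of momentum and energy |
| Intermediate empirical fields, and estimates on differences of normalized weights and temperatures (Lemma 3.1) | The triangle inequality (Lemma 2 below) and Cauchy–Schwarz |
| A law of large numbers for nonlinear fields | Orthogonality of the terms of one sum |
| High moments of the interacting system, uniform in $N$ (Lemma 3.2) | Not needed |
| Decomposition into good and bad events (Section 3.4) | The inequality $b\le1+b^2$ |

Section 2 contains the whole proof and uses no result from [1] or from the theory of the BGK equation. Section 3 is a complement that removes the logarithmic restriction on the interaction range.

## 2. Proof of Theorem 1

For $u\in\mathbb R^d$ and $s>0$, define
$$\psi_{u,s}(w)=\Big(w-u,\ \frac{|w-u|^2-s^2}{s}\Big)\in\mathbb R^{d+1}.$$
Thus $\mathbb E\psi_{u,s}(W)=0$ exactly when $W$ has mean $u$ and variance $s^2$.

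**Lemma 2.** *Let $V,W$ be square-integrable random vectors, and put $u'=\mathbb EV$ and $s'=\|V-u'\|_{L^2}$. For all $u\in\mathbb R^d$ and $s>0$,*
$$|u'-u|^2+(s'-s)^2\le2\,\mathbb E|V-W|^2+4\,|\mathbb E\psi_{u,s}(W)|^2.$$

*Proof.* Write $\mathbb E\psi_{u,s}(W)=(\alpha,\gamma)$, $\delta=\mathbb E(V-W)$ and $q=\|W-u\|_{L^2}$. Then
$$u'-u=\delta+\alpha,\qquad |q-s|\le|q^2-s^2|/s=|\gamma|.$$
Since $(V-u')-(W-u)=(V-W-\delta)-\alpha$, the triangle inequality in $L^2$ gives
$$(s'-q)^2\le\mathbb E|V-W|^2-|\delta|^2+|\alpha|^2.$$
Now add $|u'-u|^2\le2|\delta|^2+2|\alpha|^2$ and $(s'-s)^2\le2(s'-q)^2+2\gamma^2$. ∎

The lemma is a variant of the fact that mean and standard deviation are Lipschitz for $\mathcal W_2$; see Gelbrich [5]. Centring a weighted average at its limit, as we do below, is a standard device in importance sampling.

In this section $C$ denotes constants depending only on $f_0$ and $d$. We write $\langle c_k\rangle=\frac1N\sum_{k=1}^Nc_k$.

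### Step 1. Bounds on the solution

Let $\chi(v)=(v,|v|^2)$. Since $\int\varphi=1$, the function $\chi$ has the same integral against $\varrho_\mu M_\mu$ as against $\mu$. By (2), $m(t)=\int\chi\,g_t$ satisfies
$$m(t)-m(0)=\int_0^te^{-(t-r)}\big(m(r)-m(0)\big)\,dr,$$
so $m$ is constant. Hence the velocity under $g_t$ has constant second moment $\mathcal E$ and constant variance $\sigma^2$. We have $\sigma>0$ because $f_0$ is a density.

Fix $t$ and $y$, and put $u=u_{g_t}(y)$, $s=s_{g_t}(y)$. The weight $\varphi(y-\cdot)/\varrho_{g_t}(y)$ takes values in $[1/\kappa,\kappa]$. Therefore
$$|u|^2+s^2\le\kappa\mathcal E,\qquad s^2\ge\frac1\kappa\int|w-u|^2g_t\ge\frac{\sigma^2}\kappa. \tag{4}$$

By (2), the velocity law of $g_t$ is a mixture of that of $f_0$ and of Maxwellians satisfying (4). So $\int|w|^8g_t\le C\kappa^4$. With $H(w)=1+|w|^4/\kappa^2$, this and (4) give
$$\int H^2g_t\le C,\qquad |\psi_{u,s}(w)|^2\le\frac{|w-u|^4}{s^2}+s^2\le C\kappa^3H(w). \tag{5}$$
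Finally, the definitions of $u$ and $s$ say that
$$\int\varphi(y-y')\,\psi_{u,s}(w)\,g_t(y',w)\,dy'\,dw=0. \tag{6}$$

### Step 2. The coupling

Define reference particles $\bar z_i=(y_i,w_i)$ using the same initial data, clocks and variables $\xi,\eta$ as the $z_i$, but with $g_t$ in place of $\mu^N$ in (1). They are independent and have a common law $h_t$. Conditioning on the last ring before $t$ gives
$$h_t=e^{-t}S_tf_0+\int_0^te^{-(t-r)}S_{t-r}\big(\varrho_{h_r}M_{g_r}\big)\,dr. \tag{7}$$
Subtracting (2) yields $\|h_t-g_t\|_{TV}\le\int_0^t\|h_r-g_r\|_{TV}\,dr$. Hence $h_t=g_t$.

Put $I(t)=\mathbb E\big(|x_1-y_1|^2+|v_1-w_1|^2\big)$. The pairs $(z_i,\bar z_i)$ are exchangeable, so
$$\mathcal W_2\big(f_j^N(t),g_t^{\otimes j}\big)^2\le jI(t). \tag{8}$$

For fixed $N$, the function $I$ is locally bounded. Indeed, each ring multiplies $\max_k|v_k|^2$ by at most $(1+|\eta|)^2$, whose mean is at most $4$. Thus
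$$\mathbb E\max_k|v_k(t)|^2\le N\mathcal E\,e^{3Nt}. \tag{9}$$

Between rings, $|x_1-y_1|^2$ grows at rate at most $2|x_1-y_1||v_1-w_1|$, whose mean is at most $I$. A ring of clock 1 leaves $x_1-y_1$ unchanged. It replaces $|v_1-w_1|^2$ by a quantity whose average over $\eta$ is
$$D=|u_{\mu^N}(x)-u_{g_t}(y)|^2+\big(s_{\mu^N}(x)-s_{g_t}(y)\big)^2,\qquad x=x_1+\xi,\quad y=y_1+\xi.$$
Taking $\xi\sim\varphi$ independent of both systems in this formula, we obtain
$$I(t)\le\int_0^t\big(I(r)+\mathbb ED(r)\big)\,dr. \tag{10}$$

### Step 3. The estimate of $D$

Fix $t$. With $x,y$ as above, set
$$a_k=\frac{\varphi(x-x_k)}{\max\varphi},\qquad b_k=\frac{\varphi(y-y_k)}{\max\varphi},\qquad \psi_k=\psi_{u_{g_t}(y),\,s_{g_t}(y)}(w_k).$$
Both $a_k$ and $b_k$ lie in $[1/\kappa,1]$.

For each realization, apply Lemma 2 to the pair $(V,W)$ that equals $(v_k,w_k)$ with probability $a_k/\sum_ia_i$. Then $V$ has mean $u_{\mu^N}(x)$ and variance $s_{\mu^N}(x)^2$. Using $\sum_ia_i\ge N/\kappa$ and $a_k=b_k+(a_k-b_k)$, we get
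$$D\le2\kappa\big\langle|v_k-w_k|^2\big\rangle+8\kappa^2\big|\langle b_k\psi_k\rangle\big|^2+8\kappa^2\big|\langle(a_k-b_k)\psi_k\rangle\big|^2. \tag{11}$$

*First term.* Its mean is at most $2\kappa I$.

*Second term.* For $k\ge2$, identity (6) shows that $b_k\psi_k$ has mean zero given $\xi$ and all the $\bar z_i$ with $i\ne k$. Of two distinct indices, at least one differs from $1$. So the $N$ vectors $b_k\psi_k$ are pairwise orthogonal in $L^2$, and (5) gives
$$\mathbb E\big|\langle b_k\psi_k\rangle\big|^2=\frac1{N^2}\sum_k\mathbb E|b_k\psi_k|^2\le\frac{C\kappa^3}N.$$

*Third term.* By Cauchy–Schwarz and (5),
$$\big|\langle(a_k-b_k)\psi_k\rangle\big|^2\le C\kappa^3AB,\qquad A=\big\langle(a_k-b_k)^2\big\rangle,\quad B=\big\langle H(w_k)\big\rangle.$$
Since $|a_k-b_k|\le\ell\big(|x_1-y_1|+|x_k-y_k|\big)$, we have $\mathbb EA\le4\ell^2I$. The variable $B$ is an average of independent variables, so (5) gives $\mathbb EB\le C$ and $\operatorname{Var}B\le C/N$. Now $0\le A\le1$ and $B\le\mathbb EB+1+(B-\mathbb EB)^2$. Hence
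$$\mathbb E[AB]\le(\mathbb EB+1)\,\mathbb EA+\operatorname{Var}B\le C\Big(\ell^2I+\frac1N\Big).$$

Inserting the three bounds in (11) gives $I+\mathbb ED\le L\Lambda(I+1/N)$, with $L=L(f_0,d)$. By (10) and Grönwall's lemma,
$$I(t)+\frac1N\le\frac1N\,e^{L\Lambda t}.$$
Together with (8), this proves Theorem 1. ∎

**Remark (well-posedness of (2)).** Uniqueness follows from Theorem 1, since every solution is the limit of $f_1^N$.

For existence, let $\mathcal S$ be the set of probability densities with the same momentum and energy as $f_0$. It is closed and convex in $L^1((1+|v|^2)\,dx\,dv)$, and invariant under the isometries $S_t$ and under $g\mapsto\varrho_gM_g$. On $\mathcal S$ we have (4) and $\min\varphi\le\varrho_g\le\max\varphi$. On this compact range of parameters, $\varrho M_{u,s}\in L^1((1+|v|^2)dv)$ is a Lipschitz function of its moments $(\varrho,\varrho u,\varrho(|u|^2+s^2))$. These moments are the convolutions with $\varphi$ of the velocity moments of $g$. So $g\mapsto\varrho_gM_g$ is Lipschitz on $\mathcal S$, and Picard iteration solves (2) in $C([0,\tau];\mathcal S)$ for every $\tau$.

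## 3. Complement: the unregularized equation

For a signed measure on $\mathbb R^d$ or on $\mathbb T^d\times\mathbb R^d$, write $\|\mu\|=\int(1+|v|^2)\,d|\mu|$.

Let $f$ be a mild solution of the BGK equation on $[0,\tau]$. That is, $f$ satisfies (2) with gain term $\rho_r\mathcal M_r$, where $\rho_r(x)=\int f_r(x,v)\,dv$ and $\mathcal M_r(x)$ is the Maxwellian with the mean and variance of $f_r(x,\cdot)/\rho_r(x)$. We assume:

**(H)** The moment $\int|v|^4f_0$ is finite, and the parameters $(u,s)$ of $\mathcal M_r(x)$ stay in a compact set $K\subset\mathbb R^d\times(0,\infty)$.

For the initial data of [1] described in Section 1, Perthame and Pulvirenti [6, Theorem 3.1] provide a global solution satisfying (H) on every bounded time interval. This is the solution considered in [1,2].

We now allow $\varphi$ to vanish. Rule (1) still makes sense, because $\varrho_{\mu^N}(x_i+\xi)\ge\varphi(\xi)/N>0$ almost surely.

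**Theorem 3.** *Assume (H). Let $\varphi\in L^2(\mathbb T^d)$ be a probability density, and put $\omega=\int_0^\tau\|\varphi*f_r-f_r\|\,dr$, with convolution in $x$. For $t\le\tau$ and $1\le j\le N$,*
$$\|f_1^N(t)-f_t\|+\frac1j\,\mathcal W_2\big(f_j^N(t),f_t^{\otimes j}\big)^2\le C\Big(\frac{\|\varphi\|_{L^2}}{\sqrt N}+\omega\Big),$$
*where $C$ depends only on $f_0,K,\tau,d$.*

The kernels $\varphi_\varepsilon$ of [1,2] converge weakly to $\delta_0$ and satisfy $\|\varphi_\varepsilon\|_{L^2}^2\le\|\varphi_\varepsilon\|_\infty\le C\varepsilon^{-d}$. For these kernels $\omega\to0$, by continuity of translations in $L^1$ and dominated convergence. The particle system therefore converges to the BGK equation whenever
$$\varepsilon\to0\qquad\text{and}\qquad N\varepsilon^d\to\infty.$$
This contains [1, Theorem 2.5], and it requires no differentiability of $f_0$.

The proof counts the particles that disagree under a maximal coupling, a classical method used for another kinetic model in [7]. The following replaces Lemma 2. Recall that $\chi(v)=(v,|v|^2)$.

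**Lemma 4.** *Let $M$ be a Maxwellian with parameters in $K$. For every Maxwellian $M'$, including Dirac masses,*
$$\|M'-M\|\le C_K\,\delta,\qquad\text{where }\ \delta=\Big|\int\chi\,d(M'-M)\Big|.$$

*Proof.* The map $(u,e)\mapsto M_{u,\sqrt{e-|u|^2}}$ is $C^1$ from the open set $\{e>|u|^2\}$ to $L^1((1+|v|^2)dv)$. By compactness of $K$, the claim holds for $\delta\le\delta_0$, for some $\delta_0=\delta_0(K)>0$. If $\delta>\delta_0$, then
$$\|M'-M\|\le\|M'\|+\|M\|\le2\|M\|+\delta\le C_K\delta.\qquad∎$$

*Proof of Theorem 3.* Constants may now depend on $f_0,K,\tau,d$.

**Reference particles.** Let the $\bar z_i=(y_i,w_i)$ share the initial data, clocks and displacements $\xi$ of the $z_i$. At a ring of clock $i$, draw the two new velocities from the maximal coupling of $M_{\mu^N}(x_i+\xi)$ and $\mathcal M_t(y_i+\xi)$. This is the coupling that puts the common part of the two laws on the diagonal.

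Given the past of both systems and $\xi$, the new $w_i$ has law $\mathcal M_t(y_i+\xi)$. So the $\bar z_i$ are independent, and their law $h_t$ satisfies (7) with $\mathcal M_r$ in place of $M_{g_r}$. By (H), $\int|w|^4h_t\le C$. Subtracting the equation for $f$ gives
$$\|h_t-f_t\|\le C\int_0^t\|\varphi*h_r-f_r\|\,dr\le C\int_0^t\|h_r-f_r\|\,dr+C\omega.$$
By Grönwall's lemma,
$$\sup_{t\le\tau}\|h_t-f_t\|+\int_0^\tau\|\varphi*h_r-f_r\|\,dr\le C\omega. \tag{12}$$

**Disagreements.** Put
$$\beta_i=\big(2+|v_i|^2+|w_i|^2\big)\mathbf 1_{\{z_i\ne\bar z_i\}},\qquad J(t)=\mathbb E\beta_1(t).$$
Each $\beta_i$ is constant between rings, and $J$ is locally bounded by (9).

Consider a ring of clock $i$, and let $x=x_i+\xi$. If $z_i=\bar z_i$ before the ring, the new $\beta_i$ has conditional mean $\|M_{\mu^N}(x)-\mathcal M_t(x)\|$. Otherwise the old $\beta_i$ is at least $2$, and the new one has conditional mean at most
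$$\|M_{\mu^N}(x)\|+\|\mathcal M_t(y_i+\xi)\|\le\|M_{\mu^N}(x)-\mathcal M_t(x)\|+C.$$
When we average over $i$ and $\xi$, the point $x$ has density $\varrho_{\mu^N}$. Therefore
$$J(t)\le\int_0^t\Big(CJ(r)+\mathbb E\int\varrho_{\mu^N}(x)\,\|M_{\mu^N}(x)-\mathcal M_r(x)\|\,dx\Big)dr. \tag{13}$$

**Reduction to a linear statistic.** Fix $r$ and define
$$\Psi_x(w)=\chi(w)-\int\chi\,d\mathcal M_r(x),\qquad R\mu(x)=\int\varphi(x-y)\,\Psi_x(w)\,\mu(dy,dw).$$
The map $R$ is linear, and $|\Psi_x(w)|\le C(1+|w|^2)$. The factor $\varrho_{\mu^N}$ in (13) cancels the denominator in the moments of $M_{\mu^N}$, so Lemma 4 gives
$$\varrho_{\mu^N}(x)\,\|M_{\mu^N}(x)-\mathcal M_r(x)\|\le C\,|R\mu^N(x)|.$$

Let $\bar\mu^N=\frac1N\sum_k\delta_{\bar z_k}$, and split $\mu^N=(\mu^N-\bar\mu^N)+(\bar\mu^N-h_r)+h_r$. Then
$$\begin{aligned}
\mathbb E\|R(\mu^N-\bar\mu^N)\|_{L^1}&\le C\,\mathbb E\|\mu^N-\bar\mu^N\|\le CJ(r),\\
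\mathbb E\|R(\bar\mu^N-h_r)\|_{L^2}^2&\le\frac CN\,\|\varphi\|_{L^2}^2\int(1+|w|^4)\,h_r,\\
\|Rh_r\|_{L^1}&\le C\,\|\varphi*h_r-f_r\|.
\end{aligned}$$
The first line uses $\int\varphi=1$. The second is the variance bound for an independent average, integrated in $x$. The third uses $\int\Psi_x(w)f_r(x,w)\,dw=0$.

On the unit torus the $L^1$ norm is at most the $L^2$ norm. So (12), (13) and Grönwall's lemma give
$$J(t)\le C\big(\|\varphi\|_{L^2}N^{-1/2}+\omega\big).$$

**Conclusion.** We have $\|f_1^N(t)-h_t\|\le J(t)$. Since the torus is bounded, $|z_i-\bar z_i|^2\le C\beta_i$, so
$$\mathcal W_2\big(f_j^N(t),h_t^{\otimes j}\big)^2\le CjJ(t).$$
In the same way, $j$ independent maximal couplings of $h_t$ and $f_t$ give $\mathcal W_2(h_t^{\otimes j},f_t^{\otimes j})^2\le Cj\|h_t-f_t\|$. The triangle inequality and (12) finish the proof. ∎
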